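\documentclass[12pt,oneside]{amsart}
\usepackage[parfill]{parskip}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\PH}{\mathit{PH}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Var}{Var}
\newtheorem{theorem}{Theorem}
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{Definition}[theorem]{Definition}
\newtheorem{Proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{counterexample}[theorem]{Counterexample}

\begin{document}
\title[R\'enyi Dimensions and Persistent Homology]{R\'enyi Dimensions and the Persistent Homology \\ of Random Geometric Complexes}
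\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schweinhart proved that the $\alpha$-weight of the minimum spanning tree on $n$ samples from a $d$-Ahlfors regular measure has order $n^{1-\alpha/d}$. We determine the upper growth exponent for every probability measure on a bounded separable metric space, and characterize the measures for which the expected weight obeys a power law. We then treat the \v{C}ech persistent homology of samples in $\R^m$ in degree $i\geq1$. For a $d$-Ahlfors regular measure and $0<\alpha<d$, the $\alpha$-weighted sum has order $n^{1-\alpha/d}$ almost surely if $d>i$ and $\alpha+d>m-1$, with no assumption on the number of intervals. The first condition is optimal, and the second cannot be relaxed by more than one. The main geometric step is that every set of Assouad dimension greater than $i$ contains the vertices of an $(i+1)$-simplex with its circumcenter in its interior. We also extend these results to irregular measures, prove Schweinhart's conjecture on the upper box dimension, and disprove his conjectured law of large numbers.
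\end{abstract}
\maketitle

\section{Introduction}

Most measures that arise in dynamics and in data analysis do not have a single fractal dimension. They have a one-parameter family of R\'enyi dimensions~\cite{HP}, which weight the dense and sparse parts of the measure differently. Van de Weygaert, Jones, and Mart\'inez~\cite{WJM} proposed to estimate these from minimum spanning trees, and Adams et al.~\cite{Adams} proposed a related estimator based on persistent homology. The rigorous justification of such methods has so far been limited to measures whose R\'enyi dimensions all agree.

Let $\x_n=\{x_1,\ldots,x_n\}$ be i.i.d.~samples from a probability measure $\mu$, let $T(\x_n)$ be their minimum spanning tree, and set
\[E^0_\alpha(\x_n)=\sum_{e\in T(\x_n)}|e|^\alpha,\qquad E^i_\alpha(\x_n)=\sum_{I\in \PH_i(\x_n)}|I|^\alpha\quad(i\geq1).\]
In the second sum the samples lie in $\R^m$, and $\PH_i$ is the set of degree $i$ persistence intervals of the \v{C}ech complex. Steele~\cite{Steele} proved a law of large numbers for $E^0_\alpha$ in the absolutely continuous case. Laws of large numbers for $E^i_\alpha$ are due to Divol and Polonik~\cite{DP} for densities on a cube, and to Arnal, Cohen-Steiner, and Divol~\cite{ACD} for densities on generic submanifolds.

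Write $a\approx b$ if $a/b$ stays between two positive constants. The measure $\mu$ is \textbf{$d$-Ahlfors regular} if $\mu(B_r(x))\approx r^d$ for all $x$ in its support and all small $r$. For singular measures, the strongest result we know of is the following.

\begin{theorem}[Schweinhart~\cite{S1}]\label{thm:S}
If $\mu$ is $d$-Ahlfors regular and $0<\alpha<d$, then $E^0_\alpha(\x_n)\approx n^{1-\alpha/d}$ with high probability.
\end{theorem}

The same paper treats higher degrees conditionally. Suppose that $d$ exceeds a non-triviality constant $\gamma_i^m$, and that $|\PH_i(\x_n)|$ has mean $O(n)$ and variance $o(n^2)$. Then with high probability $E^i_\alpha(\x_n)$ lies between constant multiples of $n^{1-\alpha/d}$ and $n^{1-\alpha/d}(\log n)^{\alpha/d}$. The only non-trivial estimate given for the constants with $i\geq 1$ is $\gamma_1^m\leq m-\frac12$~\cite{S2}. The resulting unconditional statement for the \v{C}ech complex concerns $i=1$, $m=2$, and $d>\frac32$.

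\subsection{Our Results for Minimum Spanning Trees}

Rescale the space so that its diameter is at most one.

\begin{Definition}
For $0<q\leq1$ and $\alpha>0$, let
\[\Phi_q(r)=\int\mu(B_r(x))^{q-1}\,d\mu(x),\qquad \beta(q)=\limsup_{r\to0}\frac{\log\Phi_q(r)}{\log(1/r)},\]
\[q_\alpha=\inf\{q\in(0,1]:\beta(q)<\alpha\},\qquad D_\alpha=\frac{\alpha}{1-q_\alpha}\,.\]
For $t>0$, let $r_t(x)=\sup\{r\in[0,1]:\mu(B_r(x))\leq1/t\}$.
\end{Definition}

The function $\beta$ is the $L^q$-spectrum of $\mu$. If it is finite and $q_\alpha>0$, then $\beta(q_\alpha)=\alpha$ by convexity, so $D_\alpha$ is the upper R\'enyi dimension of order $q_\alpha$.

\begin{theorem}\label{thm:mst}
Let $\mu$ be any Borel probability measure on a separable metric space of diameter at most one, and let $\alpha>0$.
\begin{enumerate}
\item With probability one,
\[\limsup_{n\to\infty}\frac{\log(1+E^0_\alpha(\x_n))}{\log n}=\limsup_{n\to\infty}\frac{\log(1+\E E^0_\alpha(\x_n))}{\log n}=q_\alpha\,.\]
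\item Let $0<q<1$. Then $\E E^0_\alpha(\x_n)\approx n^q$ if and only if $\int r_n^\alpha\,d\mu\approx n^{q-1}$. If these conditions hold and the space is doubling, then $E^0_\alpha(\x_n)\approx n^q$ with high probability.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:S} is the case $r_n\approx n^{-1/d}$ of part (2). Part (2) also applies to multifractals. Take a strongly separated self-similar measure with ratios $\lambda_k$ and weights $p_k$, and let $q$ solve $\sum p_k^q\lambda_k^\alpha=1$. Summing over the cylinders $w$ whose mass first drops below $1/n$ gives $\int r_n^\alpha\,d\mu\approx\sum_wp_w\lambda_w^\alpha\approx n^{q-1}$, so $E^0_\alpha\approx n^q$ whenever $q>0$. Part (1) parallels the formula of Kesseb\"ohmer, Niemann, and Zhu~\cite{KNZ} for the quantization dimension in $\R^m$.

\subsection{Our Results for Higher Dimensional Persistent Homology}

Our main result in higher degrees removes the hypotheses on the number of intervals, the logarithm, and the unknown constant $\gamma_i^m$.

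\begin{theorem}\label{thm:ahlfors}
Let $\mu$ be a $d$-Ahlfors regular measure on $\R^m$, $1\leq i<m$, and $0<\alpha<d$. There are constants $C_1,C_2>0$ so that the following hold for all large $n$, both almost surely and in expectation.
\begin{enumerate}
\item If $d>i$, then $E^i_\alpha(\x_n)\geq C_1n^{1-\alpha/d}$.
\item If $\alpha+d>m-1$, then $E^i_\alpha(\x_n)\leq C_2n^{1-\alpha/d}$.
\end{enumerate}
\end{theorem}

In particular, if $d>m-1$ then $E^i_\alpha\approx n^{1-\alpha/d}$ in every degree $i<m$ and for every $0<\alpha<d$. The condition $d>i$ is optimal, because subsets of $\R^i$ have trivial $\PH_i$. One would like to drop the condition on $\alpha+d$, but this is impossible.

\begin{counterexample}\label{ce:small}
Let $d$ be an integer with $\frac{m-2}2\leq d<m-2$. There is a $d$-Ahlfors regular measure on $\R^m$ so that, for each $\alpha>0$,
\[E^1_\alpha(\x_n)\geq c\,n^{(m-2-2\alpha)/d}\]
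with probability bounded away from zero as $n\to\infty$. This exponent exceeds $1-\alpha/d$ whenever $\alpha+d<m-2$.
\end{counterexample}

Regularity is not needed to find the upper growth exponent.

\begin{theorem}\label{thm:general}
Let $\mu$ be any compactly supported probability measure on $\R^m$, and let $1\leq i<m$. Suppose that $q_\alpha>0$. Consider the two upper limits in Theorem~\ref{thm:mst}(1), with $E^i_\alpha$ in place of $E^0_\alpha$. With probability one:
\begin{enumerate}
\item both are at least $q_\alpha$ if $D_\alpha>i$;
\item both are at most $q_\alpha$ if $\alpha\geq\frac{m-1}2$ or $m=2$.
\end{enumerate}
\end{theorem}

The lower bounds rest on a result in geometric measure theory. Let $\rad(T)$ be the radius of the smallest ball containing $T$. The \textbf{gap} of a finite set $T$ is $\rad(T)-\max_{T'\subsetneq T}\rad(T')$, and $T$ is \textbf{well-centered} if its gap is positive. Equivalently, $T$ is the vertex set of a simplex whose circumcenter lies in its relative interior.

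\begin{theorem}\label{thm:gamma}
Every subset of $\R^m$ of Assouad dimension greater than $i$ contains a well-centered set of $i+2$ points. Moreover, $\gamma_i^m=i$ for the \v{C}ech complex and all $0\leq i<m$.
\end{theorem}

For example, a set of Hausdorff or upper box dimension greater than one contains an acute triangle, whatever the ambient dimension. Harangi et al.~\cite{Harangi} study the related question of which single angles a large set must contain. Our proof follows the strategy of Wu~\cite{Wu}, who showed in the plane that perturbing a projection of deficient entropy increases that entropy. See~\cite{CSWZ} for recent related results on pinned distance sets.

\subsection{Dimension Estimation}

Schweinhart~\cite{S1} defines $\dim_{\PH_i^\alpha}(\mu)=\alpha/(1-b)$, where $b$ is the upper limit of $\log\E E^i_\alpha(\x_n)/\log n$. Our theorems identify it.

\begin{corollary}
If $q_\alpha>0$, then $\dim_{\PH_0^\alpha}(\mu)=D_\alpha$. If both conditions of Theorem~\ref{thm:general} hold as well, then $\dim_{\PH_i^\alpha}(\mu)=D_\alpha$.
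\end{corollary}

For a bounded set $X$, let $\dim^i_{\PH}(X)$ be the infimum of the $\alpha$ for which $E^i_\alpha$ is bounded on the finite subsets of $X$. In degree zero this is the upper box dimension~\cite{KLS}. Schweinhart~\cite{S2} conjectured that the same is true in degree $i$ once $\dim_{\mathrm{box}}(X)$ exceeds some threshold smaller than $m$. He proved this for $m=2$ with threshold $\frac32$. We prove the conjecture in general.

\begin{corollary}\label{cor:box}
If $X\subset\R^m$ is bounded, $1\leq i<m$, and $\dim_{\mathrm{box}}(X)>\max\left(i,\frac{m-1}2\right)$, then $\dim^i_{\PH}(X)=\dim_{\mathrm{box}}(X)$.
\end{corollary}

The threshold is optimal when $i\geq\frac{m-1}2$, and hence in all cases with $m\leq3$.

\subsection{A Conjecture and Open Questions}

It is conjectured in~\cite{S1} that $n^{\alpha/d-1}E^0_\alpha(\x_n)$ converges for every Ahlfors regular measure on a metric space whose support has trivial $\PH_0$. This is false, so the symbol $\approx$ cannot be replaced by a limit even for connected spaces.

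\begin{counterexample}\label{ce:limit}
For each $d>1$ there is a $d$-Ahlfors regular measure on a metric arc so that $n^{\alpha/d-1}E^0_\alpha(\x_n)$ does not converge in probability for any $0<\alpha<d$.
\end{counterexample}

We do not determine the exact threshold for $\alpha+d$ in Theorem~\ref{thm:ahlfors}. The best one valid for all $d$ and $i$ lies between $m-2$ and $m-1$. Similarly, for even $m\geq4$ the best threshold for $\alpha$ in Theorem~\ref{thm:general} lies between $\frac{m-2}2$ and $\frac{m-1}2$. We also leave open the case of the Vietoris--Rips complex in positive degrees.

\section{Preliminaries}

\subsection{Notation}

Logarithms and entropies are in base two. The letters $c$ and $C$ denote positive constants that may change from line to line. Supports are rescaled to have diameter at most one.

Let $\D_j$ be the set of half-open dyadic cubes of side $2^{-j}$ in $\R^m$, and let $N_j(X)$ be the number of them that meet $X$. If $Q$ has side $r$, let $Q^*$ be the set of points within distance $4\sqrt m\,r$ of $Q$. The \textbf{$l$-children} of $Q\in\D_j$ are the cubes of $\D_{j+l}$ that it contains.

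\subsection{The $L^q$-Spectrum and Cube-counting}

The quantity $\Phi_q(r)^{1/(1-q)}$ is the $L^{1-q}(\mu)$ norm of $1/\mu(B_r(\cdot))$. Thus $\beta(q)/(1-q)$ is non-increasing, and
\begin{equation}\label{eq:beta}
\beta(q)\geq(1-q)D_\alpha>\alpha\quad\text{if }0<q<q_\alpha,\qquad\beta(q)<\alpha\quad\text{if }q_\alpha<q\leq1.
\end{equation}
For a compactly supported measure on $\R^m$, put $S_j=\sum_{Q\in\D_j}\mu(Q)^q$. The next lemma is standard.

\begin{Lemma}\label{lem:cubes}
Let $0<q<1$. The cubes with $\mu(Q^*)>\Lambda\mu(Q)$ contribute at most $C\Lambda^{-q}S_j$ to $S_j$. Also, $\beta(q)=\limsup_j(\log S_j)/j$.
\end{Lemma}
\begin{proof}
The first claim follows from $\sum_Q\mu(Q^*)^q\leq CS_j$. Taking $\Lambda$ large gives $\Phi_q(2^{-j})\geq\sum_Q\mu(Q)\mu(Q^*)^{q-1}\geq cS_j$, and clearly $\Phi_q(2\sqrt m\,2^{-j})\leq S_j$.
\end{proof}

\subsection{Inequalities from Probability}

Let $F$ be a function of $n$ independent variables. The Efron--Stein inequality states that $\Var F\leq\sum_k\E(F-F^{(k)})^2$ for any functions $F^{(k)}$ not depending on the $k$th variable. McDiarmid's inequality states that if changing one variable changes $F$ by at most $b$, then $\Prob(|F-\E F|>t)\leq2e^{-2t^2/(nb^2)}$. See~\cite{BLM} for both.

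We write $H$ for entropy and $I$ for mutual information. We use three further facts.
\begin{enumerate}
\item[(a)] If a random vector has bounded total variance, its integer part has bounded entropy.
\item[(b)] Let $\Sigma$ be a sum of independent variables, each confined to an interval of bounded length. By the Berry--Esseen theorem, $\Sigma$ lies in any given unit interval with probability at most $C(\Var\Sigma)^{-1/2}$. Hence $H(\lfloor\Sigma\rfloor)\geq\frac12\log\Var\Sigma-C$.
\item[(c)] (Kaimanovich--Vershik~\cite{KV}.) For independent integer-valued variables with finite ranges, $H(A+\sum_kB_k)-H(A)\leq\sum_k\big(H(A+B_k)-H(A)\big)$.
\end{enumerate}

\section{The Proofs for Minimum Spanning Trees}

We compare the tree with two classical nearest neighbor sums,
\[L_n=\sum_{k=1}^n\dist(x_k,\{x_j:j\leq n,\,j\neq k\})^\alpha,\qquad O_n=\sum_{k=1}^n\dist(x_k,\x_{k-1})^\alpha,\]
where the distance to the empty set is one. Every vertex meets an edge of the tree, and joining each point to its nearest predecessor produces a spanning tree. So for $n\geq2$
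\begin{equation}\label{eq:sandwich}
\tfrac12L_n\leq E^0_\alpha(\x_n)\leq O_n,\qquad\E L_n=ne_{n-1},\qquad\E O_n=\sum_{k<n}e_k,
\end{equation}
where $e_0=1$ and
\begin{equation}\label{eq:en}
e_n=\E\dist(x_{n+1},\x_n)^\alpha=\alpha\int_0^1r^{\alpha-1}\int\big(1-\mu(B_r(x))\big)^n\,d\mu(x)\,dr\,.
\end{equation}

\subsection{Proof of the Upper Bound in Theorem~\ref{thm:mst}(1)}\label{sec:mstupper}

We may assume that $q_\alpha<1$. Let $q_\alpha<q<1$. Since $(1-p)^n\leq(np)^{q-1}$, Equations~\ref{eq:beta} and~\ref{eq:en} give
\[e_n\leq\alpha n^{q-1}\int_0^1r^{\alpha-1}\Phi_q(r)\,dr\leq Cn^{q-1}.\]
Thus $\E O_n\leq Cn^q$. The sum $O_n$ increases with $n$. Markov's inequality and the Borel--Cantelli lemma along $n=2^k$ therefore give $O_n=O(n^{q+\epsilon})$ almost surely, for each $\epsilon>0$. \qed

\subsection{Proof of the Lower Bound in Theorem~\ref{thm:mst}(1)}

Let $0<q'<q<q_\alpha$. By Equation~\ref{eq:beta}, there are $\kappa>0$ and arbitrarily small $r$ with $\Phi_q(r)\geq r^{-\alpha-\kappa}$. Let $A_t=\{x:\mu(B_r(x))\leq1/t\}$. We have $\Phi_q(r)\leq2\sum_tt^{1-q}\mu(A_t)$, where $t=1,2,4,\ldots$, and $\sum_tt^{q'-q}<\infty$. So some $t$ satisfies
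\[t\mu(A_t)\geq c\,t^{q'}r^{-\alpha-\kappa}.\]
Take $n=\lfloor r^{\kappa/2}t\rfloor$. Then $n\to\infty$ as $r\to0$, and $n\mu(A_t)\geq c\,n^{q'}r^{-\alpha-\kappa/2}$.

With probability tending to one, at least $n\mu(A_t)/2$ samples lie in $A_t$. The expected number of these that have another sample at distance less than $r$ is at most $n\mu(A_t)\cdot n/t\leq r^{\kappa/2}n\mu(A_t)$. So with probability tending to one,
\[E^0_\alpha(\x_n)\geq\tfrac12L_n\geq\tfrac18n\mu(A_t)r^\alpha\geq n^{q'}.\]
This bounds the expectation along a subsequence. It also shows that the inequality almost surely holds infinitely often. \qed

\subsection{Proof of Theorem~\ref{thm:mst}(2)}

Let $J(t)=\int r_t^\alpha\,d\mu=\alpha\int_0^1r^{\alpha-1}\mu\{x:\mu(B_r(x))\leq1/t\}\,dr$. Both $J$ and $e_n$ are non-increasing, and Equation~\ref{eq:en} gives
\begin{equation}\label{eq:J}
\tfrac14J(n)\leq e_n\leq\int_0^\infty e^{-u}J(n/u)\,du\qquad(n\geq2).
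\end{equation}
If $J(n)\approx n^{q-1}$, then $e_n\approx n^{q-1}$. Hence $L_n$, $O_n$, and $E^0_\alpha$ all have expectation $\approx n^q$.

Conversely, suppose that $\E E^0_\alpha\approx n^q$. Then $e_n\leq Cn^{q-1}$, so $J(t)\leq Ct^{q-1}$ for all $t>0$. Also $\sum_{k<n}e_k\geq cn^q$. For small $\epsilon$ the terms with $k<\epsilon n$ supply less than half of this, so $e_n\geq c'n^{q-1}$ by monotonicity. For large $K$, the range $u>K$ in Equation~\ref{eq:J} contributes at most $c'n^{q-1}/2$. Therefore $J(n/K)\geq c'n^{q-1}/2$, and $J(n)\approx n^{q-1}$.

Finally, suppose that the space is doubling, and let $F$ be $L_n$ or $O_n$. Then $F=\sum_jd_j^\alpha$, where $d_j$ is the distance from $x_j$ to the nearest of a list of candidates. Let $d_j'$ be the distance to the second nearest, and obtain $F^{(k)}$ by deleting $x_k$. This removes one term and raises some of the $d_j$ to $d_j'$.

The affected points with $d_j'\in(r,2r]$ are $r$-separated and lie within $2r$ of $x_k$, so there are at most $C$ of them. Summing over dyadic $r$ gives $|F-F^{(k)}|\leq C$. Moreover, $\sum_k|F-F^{(k)}|\leq2\sum_j(d_j')^\alpha$. If $x_j$ has $a$ candidates, splitting them into two halves shows that $\E(d_j')^\alpha\leq2e_{\lfloor a/2\rfloor}$. The Efron--Stein inequality now gives $\Var F\leq Cn^q$, and Chebyshev's inequality completes the proof. \qed

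\section{Persistent Homology}

Let $P\subset\R^m$ be finite, let $d_P$ be the distance to $P$, and let $\Pi(y)$ be the set of points of $P$ nearest to $y$. By the nerve theorem, $\PH_i(P)$ is the barcode of the sublevel sets of $d_P$. Homology has coefficients in any field; see~\cite{EH} for background.

\subsection{Properties of Persistent Homology}\label{sec:props}

\begin{enumerate}
\item \textbf{Stability}~\cite{CEH}. If two tame proper functions differ by at most $\epsilon$, then the intervals of the first that are longer than $2\epsilon$ inject into the intervals of the second, with endpoints moving by at most $\epsilon$.
\item \textbf{Isolated simplices.} If $T$ is well-centered and $|T|=i+2\geq3$, then $\PH_i(T)$ is a single interval whose length is the gap of $T$. If $T\subset P$ and $\dist(T,P\setminus T)>2\rad(T)$, this interval also belongs to $\PH_i(P)$. Disjoint sets $T$ give different intervals.
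\end{enumerate}

\subsection{A Lemma}

We replace $d_P^2$ by a smoother function with the same barcode. The construction is a version of Edelsbrunner's skin surface~\cite{skin}. For a probability vector $\lambda$ on $P$, let $b(\lambda)=\sum\lambda_pp$ and $V(\lambda)=\sum\lambda_p|p-b(\lambda)|^2$. Define
\[g(x)=\min_\lambda\big(V(\lambda)+2|x-b(\lambda)|^2\big).\]

\begin{Lemma}\label{lem:skin}
The function $g$ is proper, has a $4$-Lipschitz gradient, and has the same barcode as $d_P^2$. For every $x$ there are $y\in\R^m$ and $b\in\conv\Pi(y)$ so that
\[x=\tfrac12(y+b),\qquad\nabla g(x)=2(y-b),\qquad g(x)=d_P(y)^2-\tfrac12|y-b|^2.\]
\end{Lemma}
\begin{proof}
For $\kappa\in\{1,2\}$, let $F_\kappa(\lambda,x)=V(\lambda)+\kappa|x-b(\lambda)|^2$. Then
\[F_1=\sum\lambda_p|p-x|^2,\qquad F_2=\sum\lambda_p|p|^2+|b(\lambda)-2x|^2-2|x|^2.\]
Both are convex in $\lambda$, and their minima over $\lambda$ are $d_P^2$ and $g\geq d_P^2$. The compact semialgebraic set $\{F_\kappa\leq t\}$ thus projects with convex fibers onto $\{V\leq t\}$, and also onto $\{d_P^2\leq t\}$ or $\{g\leq t\}$. By the Vietoris--Begle theorem, these projections induce isomorphisms on homology. They commute with the inclusions, so the barcodes agree.

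The function $g-2|x|^2$ is a minimum of affine functions, hence concave. The function $g+2|x|^2$ is a partial minimum of a jointly convex function, hence convex. So $\nabla g$ exists and is $4$-Lipschitz.

Let $\lambda$ be a minimizer at $x$, $b=b(\lambda)$, and $y=2x-b$. Then $\nabla g(x)=4(x-b)$. Since $\partial F_2/\partial\lambda_p=|p-y|^2-|y|^2$, the vector $\lambda$ is supported on $\Pi(y)$. Thus $d_P(y)^2=V(\lambda)+|y-b|^2$, and the formulas follow.
\end{proof}

\section{Upper Bounds}

We first bound the number of intervals by the covering numbers of sets of nearly critical points of $d_P$ (Lemma~\ref{lem:bars}). We then estimate those covering numbers by packing caps of a convex set (Lemma~\ref{lem:caps}). The packing gives one bound for all point sets and a second bound for random samples. It adapts the cap covering method of convex geometry~\cite{BL,AAFM}. Earlier counts of long intervals appear in~\cite{CEHM,EKK}.

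Let $Q$ be a dyadic cube of side $r$, and let $\rho\leq\frac18$ be a power of two. Define
\[Y_Q(\rho)=\{y\in Q:r/2\leq d_P(y)\leq3r,\ \dist(y,\conv\Pi(y))\leq\rho r\}.\]
Let $T_Q(\rho)$ be the least number of closed balls of radius $\rho r$ that cover this set, and put
\[Z_Q=\sum_{\rho}\rho^{2\alpha}T_Q(\rho),\qquad M_Q=|P\cap Q^*|.\]
These quantities depend only on $P\cap Q^*$.

\subsection{Extremal Bounds}

\begin{Lemma}[Interval Counting Lemma]\label{lem:bars}
If $P$ has diameter at most one and $i\geq1$, then
\[E^i_\alpha(P)\leq C\sum_{j\geq0}2^{-j\alpha}\sum_{Q\in\D_j}Z_Q\,.\]
\end{Lemma}
\begin{proof}
Let $r=2^{-j}$. It suffices to show that at most $C\sum_{Q\in\D_j}T_Q(\rho)$ intervals die in $(r,2r]$ and are longer than $\rho^2r$. Rescale so that $r=1$. These intervals give intervals of $g$ that die in $(1,4]$ and are longer than $\rho^2$.

Take the standard triangulation of the cubical grid of mesh $h=c\rho$, with $c$ small. Let $\tilde g$ be the piecewise linear interpolant of $g$, slightly perturbed to have distinct values at the vertices. By Lemma~\ref{lem:skin}, $|\tilde g-g|\leq Ch^2<\rho^2/2$, and $|\nabla\tilde g-\nabla g(v)|\leq Ch$ on each simplex containing a vertex $v$. By stability, it suffices to count the intervals of $\tilde g$ that die within $\rho^2/2$ of $(1,4]$. Each dies at a vertex whose lower link is not acyclic, and each vertex accounts for boundedly many intervals.

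Suppose that $|\nabla g(v)|>Ch$. Extend $\tilde g-\tilde g(v)$ from the star of $v$ to a positively homogeneous function centered at $v$. It increases at a definite rate in the direction $\nabla g(v)$. The open cone on which it is negative is therefore the region below a continuous graph, and is contractible. This cone is homotopy equivalent to the lower link of $v$.

So the vertices we must count satisfy $|\nabla g(v)|\leq Ch\leq\rho$. By Lemma~\ref{lem:skin}, each lies within $\rho$ of a point of some $Y_Q(\rho)$. A ball of radius $2\rho$ contains boundedly many vertices, and the claim follows.
\end{proof}

From now on we rescale $Q$ to have side one when estimating $T_Q$. For $0<t\leq1$ let
\[P_t(y)=\{p\in P:|p-y|^2\leq d_P(y)^2+t^2\},\qquad W_t(y)=\conv P_t(y)+\overline{B}_t(0).\]

\begin{Lemma}\label{lem:caps}
Let $Y\subset Y_Q(\rho)$, and suppose that $\vol W_t(y)\geq v$ for all $y\in Y$. There is a set $Y_0\subset Y$ with $|Y_0|\leq C/v$ so that every $y\in Y$ has a $y_0\in Y_0$ with $|y-y_0|\leq t/2$ and $\Pi(y)\subset P_{t/2}(y_0)$.
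\end{Lemma}
\begin{proof}
Consider the convex subset
\[K=\conv\{(p,|p|^2):p\in P\}+\{(u,s):s\geq|u|^2\}\]
of $\R^{m+1}$, and the affine functions $\ell_y(\xi,s)=s-2y\cdot\xi+2|y|^2-d_P(y)^2$. For $p\in P$,
\begin{equation}\label{eq:ell}
\ell_y(p+u,|p|^2+|u|^2+a)=\big(|p-y|^2-d_P(y)^2\big)+|u-y|^2+a\,.
\end{equation}
So $\min_K\ell_y=0$. The cap $K\cap\{\ell_y\leq3t^2\}$ contains a vertical segment of length $t^2$ above each point of $y+W_t(y)$. Let $\theta=1/(8m+16)$ and $K_y=K\cap\{\ell_y\leq\theta t^2\}$. Shrinking the larger cap toward a zero of $\ell_y$ shows that $\vol K_y\geq cvt^2$.

By Equation~\ref{eq:ell}, all the $K_y$ lie above one ball of bounded radius. They also lie within vertical distance $t^2$ of the lower boundary of $K$. Their union thus has volume at most $Ct^2$. Let $K_y'$ be $K_y$ shrunk by a factor of two about its centroid. Choose a maximal $Y_0\subset Y$ for which the sets $K'_y$ are disjoint. Then $|Y_0|\leq C/v$.

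Given $y\in Y$, choose $y_0\in Y_0$ so that $K_y'$ meets $K_{y_0}'$. The function $\ell_{y_0}$ is non-negative on $K_y$ and at most $\theta t^2$ at some point of $K_y'$. It is therefore at most $2\theta t^2$ at the centroid of $K_y$. The maximum of a non-negative affine function on a convex body in $\R^{m+1}$ is at most $m+2$ times its value at the centroid, so $\ell_{y_0}\leq t^2/4$ on $K_y$. For $p\in\Pi(y)$, evaluate this at $(p+y,|p|^2+|y|^2)\in K_y$ and use Equation~\ref{eq:ell}.
\end{proof}

\begin{Lemma}\label{lem:det}
$T_Q(\rho)\leq C\min\big(\rho^{-(m-1)},M_Q^{m+1}\big)$. Moreover, for any $P'\subset P$, the points $y\in Y_Q(\rho)$ with $\Pi(y)\subset P'$ can be covered by $C|P'|^{m+1}$ balls of radius $\rho$.
\end{Lemma}
\begin{proof}
Let $y\in Y_Q(\rho)$, and choose $b\in\conv\Pi(y)$ with $|b-y|\leq\rho$. The segment from $b$ to a point of $\Pi(y)$ has length at least $3/8$, so $\vol W_\rho(y)\geq c\rho^{m-1}$. Lemma~\ref{lem:caps} with $t=\rho$ gives the first bound.

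The point $b$ lies in the convex hull of an affinely independent set $\sigma\subset\Pi(y)$. The orthogonal projection of $y$ to the affine hull of $\sigma$ is the circumcenter of $\sigma$, so $y$ is within $\rho$ of that circumcenter. Counting the possible sets $\sigma$ proves the other claims.
\end{proof}

\begin{Proposition}\label{prop:extremal}
Let $P\subset\R^m$ have $n\geq2$ points and diameter at most one, and let $i\geq1$. If $\alpha>\frac{m-1}2$ or $m=2$, then
\[E^i_\alpha(P)\leq C\sum_{j\geq0}2^{-j\alpha}N_j(P).\]
If $\alpha=\frac{m-1}2$, the same holds with an extra factor of $\log n$.
\end{Proposition}
\begin{proof}
We have $Z_Q=0$ unless $Q^*$ meets $P$. By Lemma~\ref{lem:det}, $Z_Q\leq C$ if $\alpha>\frac{m-1}2$, and $Z_Q\leq C\log n$ if $\alpha=\frac{m-1}2$. Now apply Lemma~\ref{lem:bars}.

For $m=2$ we argue as in~\cite{S2}. Keep one point of $P$ in each occupied cube of $\D_j$. The Delaunay triangulation of these points has at most $3N_j(P)$ edges. By stability, $P$ has at most that many intervals longer than $3\cdot2^{-j}$.
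\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(2)]
Let $q_\alpha<q<1$. Then $\E N_j(\x_n)\leq\sum_{Q\in\D_j}\min(1,n\mu(Q))\leq n^qS_j$. By Lemma~\ref{lem:cubes}, the sum in Proposition~\ref{prop:extremal} has expectation $O(n^q)$. It increases with $n$, so we conclude as in Section~\ref{sec:mstupper}.
\end{proof}

\subsection{Probabilistic Bounds}

Now let $\mu$ be $d$-Ahlfors regular and $P=\x_n$. Assume that $0<\alpha<d$ and $\alpha+d>m-1$. For a cube $Q$ of side $r$, put $M=nr^d$, and let $d'=\min(d,m-1)$. After we rescale $Q$, a ball of radius $t\leq1$ has $\mu$-measure at most $CMt^{d'}/n$.

Let $t\leq1$ be a power of two. A \textbf{test region} at scale $t$ is a set
\[\Omega=\Delta\cap\{p:\big||p-y'|-R\big|\leq(m+2)t\}.\]
Here $y'\in t\Z^m$, $R\in t\Z$, and $\Delta$ is obtained from a simplex with vertices in $t\Z^m$ by the homothety of ratio $-m$ about its centroid. We require $R$, and the distances from $Q$ to $y'$ and to the vertices, to be at most a large constant. There are at most $Ct^{-(m+1)^2}$ test regions at scale $t$.

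\begin{Lemma}\label{lem:test}
If $y\in Y_Q(\rho)$, then $P_t(y)$ lies in a test region $\Omega$ at scale $t$ with $n\mu(\Omega)\leq CMt^{d'-m+1}\vol W_t(y)$.
\end{Lemma}
\begin{proof}
Let $\Gamma$ be the set of vertices of the grid cubes of side $t$ that meet $P_t(y)$. Then $\vol\conv\Gamma\leq C\vol W_t(y)$. Choose a simplex of maximal volume with vertices in $\Gamma$. All barycentric coordinates of points of $\Gamma$ are then at most one, so the corresponding $\Delta$ contains $\conv\Gamma$. Choose $y'$ and $R$ by rounding $y$ and $d_P(y)$. Then $P_t(y)\subset\Omega$.

The $t$-neighborhood $\Delta^+$ of $\Delta$ has volume at most $C\vol W_t(y)$, because $\Delta$ contains a cube of side $t$. It is convex, and it contains a point $b$ with $|b-y|\leq d_P(y)/4$. Consider the shell of points within $Ct$ of the sphere of radius $d_P(y)$ about $y$. For small $t$, each ray from $b$ crosses this shell in a segment of length $O(t)$, at distance $\approx1$ from $b$. In polar coordinates about $b$, it follows that the part of $\Delta^+$ in the shell has volume at most $Ct\vol\Delta^+$. For $t$ bounded below this is trivial.

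Thus the $t$-neighborhood of $\Omega$ has volume at most $Ct\vol W_t(y)$. So $\Omega$ can be covered by $Ct^{1-m}\vol W_t(y)$ balls of radius $t$.
\end{proof}

\begin{Lemma}\label{lem:good}
There is a $\nu<1-\alpha/d$ with the following property. If $M\geq1$, then $\E Z_Q\leq CM^\nu$, and $\Prob(Z_Q>CM^\nu)\leq C_kM^{-k}$ for every $k$.
\end{Lemma}
\begin{proof}
Fix a small $\epsilon>0$, and let $L=\lceil M^\epsilon\rceil$ and $\rho_0=M^{-(m+1)/\alpha}$. Call $Q$ \textbf{good} if $M_Q\leq M^2$ and every test region at a scale $t\geq\rho_0$ with $n\mu(\Omega)\leq1$ contains fewer than $L$ samples. Each such region fails with probability at most $1/L!$, and $\E M_Q^k\leq C_kM^k$. So $Q$ is good except with probability $C_kM^{-k}$.

Let $Q$ be good and $\rho\geq\rho_0$. For $y\in Y_Q(\rho)$, let $t(y)$ be the least power of two in $[\rho,1]$ with $|P_t(y)|\geq L$, or $1$ if there is none. If $t(y)=t$, then
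\[\vol W_t(y)\geq c\,t^{m-1-d'}/M.\]
This follows from Lemma~\ref{lem:test} when $t<1$, and it is trivial when $t=1$.

Apply Lemma~\ref{lem:caps} to the points with $t(y)=t$. It divides them into at most $CMt^{d'-m+1}$ groups. If $t=\rho$, each group lies in one ball of radius $\rho$. If $t>\rho$, then $|P_{t/2}(y_0)|<L$, so each group is covered by $CL^{m+1}$ such balls by Lemma~\ref{lem:det}. Summing over $t$ and combining with Lemma~\ref{lem:det},
\[\rho^{2\alpha}T_Q(\rho)\leq CL^{m+1}\log(1/\rho)\,\rho^{2\alpha-m+1}\min\big(1,M\rho^{d'}\big).\]
Since $2\alpha+d'>m-1$, we have $\rho^{2\alpha-m+1}\min(1,M\rho^{d'})\leq M^{\nu_0}$, where
\[\nu_0=\max\Big(0,\frac{m-1-2\alpha}{d'}\Big)<1-\frac\alpha d\,.\]
The last inequality is our hypothesis $\alpha+d>m-1$ when $d\leq m-1$, and it is automatic when $d>m-1$.

The terms with $\rho<\rho_0$ contribute at most $C\rho_0^{2\alpha}M_Q^{m+1}\leq C$ to $Z_Q$. So a good cube has $Z_Q\leq CM^{\nu_0+(m+2)\epsilon}$, and we choose $\epsilon$ to make this exponent less than $1-\alpha/d$. On the remaining event, $Z_Q\leq CM_Q^{m+1}$. This contributes $O(1)$ to the mean, by the Cauchy--Schwarz inequality.
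\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ahlfors}(2)]
At most $Cr^{-d}$ cubes of side $r$ can have $Z_Q\neq0$. If $M\leq1$, then $\E Z_Q\leq C\,\E M_Q^{m+1}\leq CM$. The sum in Lemma~\ref{lem:bars} therefore has expectation at most
\[C\sum_rr^{\alpha-d}\min(M,M^\nu)=Cn^{1-\alpha/d}\sum_r\min\big(M^{\alpha/d},M^{\nu-1+\alpha/d}\big)\leq Cn^{1-\alpha/d}.\]

For the almost sure bound, fix a small $\epsilon>0$ and let $r_1=n^{(\epsilon-1)/d}$. Except with probability $O(n^{-2})$, all cubes of side $r>r_1$ satisfy $Z_Q\leq CM^\nu$, and all cubes of side $r\leq r_1$ satisfy $M_Q\leq n^{2\epsilon}$. For the second claim it suffices to check the largest such $r$. The large cubes then contribute $O(n^{1-\alpha/d})$, and the small cubes have $Z_Q\leq\bar Z=Cn^{2(m+1)\epsilon}$.

Let $F=\sum_{r\leq r_1}r^\alpha\sum_Q\min(Z_Q,\bar Z)$. Moving one sample affects boundedly many cubes of each size, so it changes $F$ by at most $Cr_1^\alpha\bar Z\leq Cn^{-\alpha/d+C\epsilon}$. By McDiarmid's inequality, $F\leq\E F+n^{1-\alpha/d}$ except with probability $2\exp(-cn^{1-C\epsilon})$. Now apply the Borel--Cantelli lemma.
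\end{proof}

\section{The Lower Bound}

Most of this section is devoted to Theorem~\ref{thm:gamma}. Suppose that a set of dimension greater than $i$ has no well-centered subset of $i+2$ points. Fix $i$ of its points, and regard the circumradius as a function of one more. We show that this function separates points so well that its entropy per scale must be less than one (Lemma~\ref{lem:deficient}). We then move one of the fixed points in $m$ independent directions, and deduce that the entropy per scale equals one. The extremal measure is Furstenberg's construction~\cite{Fur}. The averages over scales follow Hochman and Shmerkin~\cite{HS}, and the final step adapts ideas of Hochman~\cite{Hoch} and Wu~\cite{Wu}. Once Theorem~\ref{thm:gamma} is proved, the lower bounds follow from an occupancy argument like that of~\cite{S1}.

\subsection{Sets Without Well-centered Simplices}

Let $\mathcal F_i^m$ be the family of subsets of $\R^m$ that contain no well-centered set of $i+2$ points. It is closed under subsets, similarities, and Hausdorff limits, because a positive gap is an open condition. Let $\mathcal N_i^m(l)$ be the maximum of $N_l(X)$ over the members $X\subset[0,1)^m$. This sequence is submultiplicative, so
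\[s_i^m=\lim_{l\to\infty}\frac{\log\mathcal N_i^m(l)}l=\inf_l\frac{\log\mathcal N_i^m(l)}l\,.\]

\begin{Proposition}\label{prop:s}
$s_i^m\leq i$.
\end{Proposition}

This is trivial if $i=0$ or $m\leq i$. For the rest of this subsection and the next, fix $1\leq i<m$ and assume by induction that $s_{i-1}^m\leq i-1$ and $s_i^{m-1}\leq i$. Suppose for a contradiction that $s=s_i^m>i$.

\begin{Lemma}\label{lem:extremal}
There is a probability measure $\nu$ with compact support $X\in\mathcal F_i^m$ so that $\nu(B_r(x))\leq Cr^s$ for all $x$ and $r$. There is also a $\theta>0$ so that, for a residual set of $z\in X$, there are arbitrarily small $r$ for which $X\cap B_r(z)$ is not within $\theta r$ of any hyperplane.
\end{Lemma}
\begin{proof}
Let $t<s$ and $k\geq1$. We claim that some probability measure on a member of $\mathcal F_i^m$ in $[0,1)^m$ gives mass at most $2^{-jt}$ to each cube of $\D_j$, for all $j\leq k$. Suppose not, and let $J$ be large. Take the uniform measure on a member consisting of at least $2^{sJ}$ points in distinct cubes of $\D_J$. Repeatedly pass to a cube that violates the claim, and rescale. We reach a cube of level in $(J-k,J]$ and mass at least $2^{-tJ}$. But such a cube has mass at most $2^{mk-sJ}$, a contradiction. Let $\nu$ be a weak limit of these measures as $t\to s$ and $k\to\infty$.

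By compactness, for each $l$ there is a $\theta>0$ with the following property. Any member of $\mathcal F_i^m$ in the unit ball that lies within $\theta$ of a hyperplane can be covered by $C\mathcal N_i^{m-1}(l)$ balls of radius $2^{-l}$ centered on it, where $C$ depends only on $m$. Fix $l$ so that this number is less than $2^{sl}$.

The set of $z\in X$ for which some $r<1/k$ satisfies the conclusion is open in $X$. If it were not dense, we could iterate the covering inside some small ball. This would cover a set of positive measure by $o(r^{-s})$ balls of radius $r$, which is impossible. Intersecting over $k$ completes the proof.
\end{proof}

Since $s>s_{i-1}^m$, the set $X$ contains a well-centered set $\{z_*,a_1,\ldots,a_{i-1},x_*\}$. For $(z,x)$ near $(z_*,x_*)$, let $c_z(x)$ and $f_z(x)$ be the center and the squared radius of the smallest ball containing $\{z,a_1,\ldots,a_{i-1},x\}$. These are the circumcenter and the squared circumradius, so they are smooth in $(z,x)$. Let $G_z(x)=\nabla_zf_z(x)$.

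\begin{Lemma}\label{lem:ball}
There are closed balls $U$ about $z_*$ and $V$ about $x_*$ so that the following hold for $z\in U$.
\begin{enumerate}
\item If $z\in X$ and $x,x'\in X\cap V$, then $|c_z(x)-c_z(x')|^2\leq|f_z(x)-f_z(x')|$.
\item For some linear map $\pi$ of rank $i-1$, the map $x\mapsto(\pi x,c_z(x))$ is bi-Lipschitz on $V$.
\item On $V$, the function $c_z$ is a Lipschitz function of $(f_z,G_z)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) Let $x\neq x'$. The set $T=\{z,a_1,\ldots,a_{i-1},x,x'\}$ is not well-centered, so some point can be removed without changing its radius. If $U$ and $V$ are small, removing $z$ or one of the $a_k$ does decrease the radius, by continuity. So we may assume that $\rad(T)^2=f_z(x')$. By uniqueness, the smallest ball containing $T$ is centered at $c_z(x')$. Average the squared distance to $c_z(x')$ over $z,a_1,\ldots,a_{i-1},x$, using the barycentric coordinates of $c_z(x)$ as weights. This gives $f_z(x)+|c_z(x)-c_z(x')|^2\leq f_z(x')$.

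(2) Put the origin at the circumcenter of $\{z_*,a_1,\ldots,a_{i-1}\}$. Let $R$ be the circumradius of this set, and let $\pi$ be the orthogonal projection onto its span. Write $x=\pi x+w$. Then
\[c_{z_*}(x)=tw,\qquad t=\frac{|\pi x|^2+|w|^2-R^2}{2|w|^2}\,.\]
The number $t$ is the barycentric coordinate of the circumcenter at the vertex $x$, so $0<t<1$. With $\pi x$ fixed, the derivative of $w\mapsto tw$ acts by $1-t$ along $w$ and by $t$ orthogonally to $w$. So $x\mapsto(\pi x,c_{z_*}(x))$ has injective derivative at $x_*$, and (2) follows for small $U$ and $V$.

(3) The squared radius is the maximum of the variance over all probability vectors on the vertices. Differentiating gives $G_z=2\lambda(z-c_z)$, where $\lambda>0$ is the barycentric coordinate at $z$. Thus $c_z=z-\sqrt{f_z}\,G_z/|G_z|$.
\end{proof}

\subsection{Entropy Estimates}

Let $x$ be a random point whose law is the normalized restriction of $\nu$ to $V$. For a function $F$, write $[F]_j=\lfloor2^jF(x)\rfloor$, coordinate by coordinate. In particular, $[x]_j$ records the cube of $\D_j$ that contains $x$.

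Fix a non-principal ultrafilter. For a bounded sequence $u_j$, let $\langle u_j\rangle$ be the limit of $\frac1n\sum_{j=n}^{2n-1}u_j$ along it. This mean is linear, positive, and invariant under shifts of $j$. We have $sn-C\leq H([x]_n)\leq sn+o(n)$, so
\begin{equation}\label{eq:xent}
\big\langle H([x]_{j+l}\mid[x]_j)\big\rangle=sl\,.
\end{equation}

For a Lipschitz function $f$ on $V$ and $p\geq0$, define
\[\delta_p(f)=\big\langle H([f]_{j+p+1}\mid[x]_j,[f]_{j+p})\big\rangle\in[0,1].\]
Conditioning further on $[x]_{j+1}$ and shifting $j$ shows that $\delta_p\geq\delta_{p-1}$. Let $h(f)=\lim_p\delta_p(f)$. For $l\leq p\leq p'$, the chain rule gives
\begin{equation}\label{eq:info}
\big\langle I([x]_{j+l};[f]_{j+p'}\mid[x]_j,[f]_{j+p})\big\rangle=\sum_{k=p}^{p'-1}(\delta_k-\delta_{k-l})\leq\sum_{k=p-l}^{p-1}\big(h(f)-\delta_k\big).
\end{equation}

\begin{Lemma}\label{lem:deficient}
The function $z\mapsto h(f_z)$ is lower semicontinuous on $U$, and $h(f_z)\leq1-(s-i)$ for $z\in X\cap U$.
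\end{Lemma}
\begin{proof}
We have $\langle H([f_z]_{j+p}\mid[x]_j)\rangle=\sum_{k<p}\delta_k(f_z)+O(1)$. If $|z-z'|\leq2^{-p}$, then $f_z-f_{z'}$ is $C2^{-p}$-Lipschitz. Given $[x]_j$, each of $[f_z]_{j+p}$ and $[f_{z'}]_{j+p}$ then determines the other up to boundedly many choices. So $h(f_{z'})\geq\frac1p\sum_{k<p}\delta_k(f_z)-C/p$, which proves semicontinuity.

Let $z\in X\cap U$ and $f=f_z$. By Lemma~\ref{lem:ball}(1), $[f]_{2n}$ determines $[c_z]_n$ up to boundedly many choices, and so does $[x]_n$. Therefore
\begin{align*}
2n+C\geq H([f]_{2n})&\geq H([c_z]_n)+H([f]_{2n}\mid[x]_n)-C\\
&\geq(s-i+1)n+H([f]_{2n}\mid[x]_n)-C&&\text{by Lemma~\ref{lem:ball}(2).}
\end{align*}
On the other hand, for each fixed $p$ the chain rule gives
\[H([f]_{2n}\mid[x]_n)\geq\sum_{j=n}^{2n-p-1}H([f]_{j+p+1}\mid[x]_j,[f]_{j+p}).\]
Dividing by $n$ yields $\delta_p(f)\leq1-(s-i)$.
\end{proof}

A bounded lower semicontinuous function on a compact metric space is continuous on a residual set. So we can choose $z_0\in X$ in the interior of $U$ that satisfies the conclusion of Lemma~\ref{lem:extremal}, and at which the restriction of $z\mapsto h(f_z)$ to $X$ is continuous. Write
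\[f=f_{z_0},\qquad G=G_{z_0},\qquad h=h(f)<1,\qquad\G_{j,p}=([x]_j,[f]_{j+p}).\]
The next lemma says that $G$ is spread out on the fibers of $f$ at almost every scale.

\begin{Lemma}\label{lem:spread}
Let $\mathcal E^l_{j,p}$ be the event that the total variance of $2^{j+l}G(x)$ given $\G_{j,p}$ is at most one. Then $\epsilon_l=\sup_{p\geq l}\langle\Prob(\mathcal E^l_{j,p})\rangle$ tends to zero as $l\to\infty$.
\end{Lemma}
\begin{proof}
Write $\mathcal E=\mathcal E^l_{j,p}$, $e_j=\Prob(\mathcal E)$, $\xi=[x]_{j+l}$, and $I_j=I(\xi;\G_{j,p}\mid\G_{j,l})$. Equation~\ref{eq:info} gives $\langle I_j\rangle=o(l)$, uniformly in $p$.

On $\mathcal E$, the variable $[G]_{j+l}$ has bounded entropy given $\G_{j,p}$, and $[f]_{j+l}$ is determined. So Lemma~\ref{lem:ball}(2) and (3) give $H(\xi\mid\G_{j,p},\mathcal E)\leq(i-1)l+C$, where conditioning on $\mathcal E$ means conditioning on its occurrence. Since $\mathcal E$ is determined by $\G_{j,p}$,
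\[e_jH(\xi\mid\G_{j,l},\mathcal E)\leq e_jH(\xi\mid\G_{j,p},\mathcal E)+I_j\,.\]
Given $[x]_j$, the variable $[f]_{j+l}$ takes at most $C2^l$ values, and $\xi$ takes at most $\mathcal N_i^m(l)=2^{sl+o(l)}$ values. Hence
\[H(\xi\mid[x]_j)\leq1+e_j(il+C)+I_j+(1-e_j)(sl+o(l)).\]
Averaging and using Equation~\ref{eq:xent} gives $(s-i)\langle e_j\rangle l\leq o(l)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:s}]
By the choice of $z_0$, for infinitely many $p$ there are vectors $v_1,\ldots,v_m$ in the unit ball with $z_0+2^{-p}v_u\in X$ and
\begin{equation}\label{eq:frame}
\sum_{u=1}^m(v_u\cdot\zeta)^2\geq c|\zeta|^2\qquad\text{for all }\zeta\in\R^m.
\end{equation}
Indeed, we can choose the points one at a time, each at distance at least $\theta2^{-p-1}$ from the affine span of $z_0$ and its predecessors. Let $f^u=f_{z_0+2^{-p}v_u}$. Then $h(f^u)\to h$ as $p\to\infty$ along this sequence.

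Fix integers $l,w,L$, and let $K=4^w$ and $p\geq L$. Constants below do not depend on $l,w,L,p$, or $j$. Select one point of $V$ in each cube of $\D_{j+L}$ that meets $V$, and let $\hat x$ be the point selected in the cube of $x$. Put
\[\G=\G_{j,p},\qquad A=[f]_{j+p+L},\qquad B_u(x)=\lfloor2^{j+L}v_u\cdot G(\hat x)\rfloor.\]
Conditionally on $\G$, let $x^{u,k}$ ($u\leq m$, $k\leq K$) be independent copies of $x$, independent of $x$. We will estimate the entropy of $\Sigma=\sum_{u,k}B_u(x^{u,k})$ in two ways.

\emph{The upper estimate.} The function $f^u-f-2^{-p}v_u\cdot G$ is $C4^{-p}$-Lipschitz. So on each cube of $\D_j$, the quantity $2^{j+p+L}f^u(x)-A-B_u(x)$ is constant up to a bounded error. Also, $\G$ determines $[f^u]_{j+p}$ up to boundedly many choices. Hence
\[\langle H(A+B_u(x)\mid\G)\rangle\leq\big\langle H([f^u]_{j+p+L}\mid[x]_j,[f^u]_{j+p})\big\rangle+C\leq Lh(f^u)+C.\]
By Equation~\ref{eq:info}, $\langle I([x]_{j+L};A\mid\G)\rangle\to0$ as $p\to\infty$. Given $\G$, the pair $([x]_{j+L},A)$ takes at most $2^{(m+1)L}$ values. By Pinsker's inequality and the uniform continuity of entropy on a finite alphabet, replacing $B_u(x)$ by $B_u(x^{u,k})$ changes the left side above by $o(1)$. Since $\langle H(A\mid\G)\rangle\to Lh$, inequality (c) gives
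\begin{equation}\label{eq:up}
\limsup_{p\to\infty}\langle H(\Sigma\mid\G)\rangle\leq\limsup_{p\to\infty}\langle H(A+\Sigma\mid\G)\rangle\leq Lh+CK.
\end{equation}

\emph{The lower estimate.} Let $\Sigma_t=\lfloor2^{t-L}\Sigma\rfloor$, and let $\mathcal H_t$ consist of $\G$ and all the variables $[x^{u,k}]_{j+t}$. Suppose that $w\leq t\leq L-l-C$. Given $\mathcal H_t$, the variables $2^{t-L}B_u(x^{u,k})$ are independent, and each is confined to an interval of bounded length. Their sum has variance at most $CK$, so $H(\Sigma_{t-w}\mid\mathcal H_t)\leq C$ by (a).

We have $2^{t-L}B_u(x)=2^{j+t}v_u\cdot G(x)+O(2^{t-L})$. By Equation~\ref{eq:frame}, outside the event $\mathcal E=\mathcal E^l_{j+t,p-t}$ there is a $u$ for which this variable has variance at least $c4^{-l}$ given $\G_{j+t,p-t}$. By Markov's inequality, $\Prob(\mathcal E\mid\G)\leq\frac12$ except with probability $2\Prob(\mathcal E)$. In that case some fixed $u$ has this property with conditional probability at least $1/(2m)$. By Chebyshev's inequality, at least $K/(4m)$ of the copies $x^{u,k}$ then have it, except with probability $C/K$.

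When this happens, $\Var(2^{t-L}\Sigma\mid\mathcal H_t)\geq c4^{w-l}$, so $\Sigma_t$ has conditional entropy at least $w-l-C$ by (b). Consequently
\begin{align*}
\langle H(\Sigma_t\mid\Sigma_{t-w},\G)\rangle&\geq\langle H(\Sigma_t\mid\mathcal H_t)-H(\Sigma_{t-w}\mid\mathcal H_t)\rangle\\
&\geq(1-2\epsilon_l-C4^{-w})w-l-C.
\end{align*}
Sum this over the multiples $t$ of $w$ in the allowed range, and compare with Equation~\ref{eq:up}. Dividing by $L$ and letting $L\to\infty$ gives
\[h\geq1-2\epsilon_l-C4^{-w}-(l+C)/w.\]
Now let $w\to\infty$ and then $l\to\infty$. By Lemma~\ref{lem:spread} we obtain $h\geq1$, which contradicts Lemma~\ref{lem:deficient}.
\end{proof}

\subsection{Non-triviality Constants}

\begin{Lemma}\label{lem:gap}
Let $s>i$. For every large $l$ there is a $\tau>0$ so that the following holds. If a subset of a dyadic cube of side $r$ meets more than $2^{ls}$ of its $l$-children, then it contains $i+2$ points with gap at least $\tau r$.
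\end{Lemma}
\begin{proof}
Otherwise a Hausdorff limit of counterexamples is a member of $\mathcal F_i^m$ that meets the closures of more than $2^{ls}$ of the $l$-children of the unit cube. This forces $C\mathcal N_i^m(l)>2^{ls}$, which is false for large $l$ by Proposition~\ref{prop:s}.
\end{proof}

We recall the definition of $\gamma_i^m$ from~\cite{S1}. A set $A\subset\Z^m$ has a stable class if there is a $c>0$ with the following property: every subset of the unit cubes centered on $A$ that meets all of them has a $\PH_i$ interval longer than $c$. Let $\xi(N)$ be the largest size of a subset of $\{1,\ldots,N\}^m$ none of whose subsets has a stable class. Then $\gamma_i^m=\liminf_N\log\xi(N)/\log N$.

\begin{proof}[Proof of Theorem~\ref{thm:gamma}]
A member of $\mathcal F_i^m$ has Assouad dimension at most $s_i^m$, which proves the first statement. An $i$-dimensional coordinate sublattice shows that $\gamma_i^m\geq i$.

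Let $s>i$, and take $l$ and $\tau$ from Lemma~\ref{lem:gap}. If $A\subset\{1,\ldots,N\}^m$ has more than $CN^s$ points, with $C$ large, then $A$ meets more than $2^{ls}$ of the $l$-children of some dyadic cube of side $r>4\sqrt m/\tau$. So $A$ contains $i+2$ points with gap greater than $4\sqrt m$. By stability, these points have a stable class. Thus $\gamma_i^m\leq s$.
\end{proof}

\subsection{Measures and Box Counting}

Fix $i\geq1$, $0<q<1$, $s>i$, and $\beta'>(1-q)s$. Choose $l$ large and then $\eta>0$ small, so that Lemma~\ref{lem:gap} applies and
\[2^{ls(1-q)}+2^{ml}\eta^q\leq\tfrac122^{l\beta'}.\]
Call a cube $Q$ of positive measure \textbf{rich} if more than $2^{ls}$ of its $l$-children have measure at least $\eta\mu(Q)$.

\begin{Lemma}\label{lem:rich}
There are $c,\Lambda>0$ so that if $S_{j+l}\geq2^{l\beta'}S_j$, then the rich cubes $Q\in\D_j$ with $\mu(Q^*)\leq\Lambda\mu(Q)$ contribute at least $cS_j$ to $S_j$.
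\end{Lemma}
\begin{proof}
By H\"older's inequality, the $l$-children of a cube $Q$ that is not rich contribute at most $\frac122^{l\beta'}\mu(Q)^q$ to $S_{j+l}$. Those of a rich cube contribute at most $2^{ml}\mu(Q)^q$. So the rich cubes contribute at least $2^{-ml-1}S_j$ to $S_j$. Now apply Lemma~\ref{lem:cubes} with $\Lambda$ large.
\end{proof}

\begin{Lemma}\label{lem:occupancy}
Suppose that $\D_j$ contains $N$ rich cubes with $\mu(Q)\approx\mu(Q^*)\approx1/n$, and that $n$ is large. Then $E^i_\alpha(\x_n)\geq cN2^{-j\alpha}$ in expectation, and also except with probability $C\min\big(1/N,e^{-cN^2/n}\big)$.
\end{Lemma}
\begin{proof}
Let $Q$ be one of these cubes, and let $r=2^{-j}$. In each $l$-child of measure at least $\eta\mu(Q)$, choose a subcube of diameter at most $\tau r/4$ and measure at least $c/n$. By Lemma~\ref{lem:gap}, there are $i+2$ of these subcubes so that any choice of one point from each has gap at least $\tau r/2$.

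Consider the event that each of these $i+2$ subcubes contains exactly one sample, and that $Q^*$ contains no other. Its probability is at least
\[n(n-1)\cdots(n-i-1)(c/n)^{i+2}(1-C/n)^n\geq c.\]
Let $F$ be the number of cubes for which the event occurs. By property (2) of Section~\ref{sec:props}, $E^i_\alpha(\x_n)\geq F(\tau r/2)^\alpha$.

We have $\E F\geq cN$. Moving or deleting a sample changes $F$ by a bounded amount. Deleting it has no effect unless it lies in some $Q^*$, which has probability at most $CN/n$. So $\Var F\leq CN$ by the Efron--Stein inequality. Chebyshev's and McDiarmid's inequalities give the two bounds.
\end{proof}

\subsection{Proof of the Lower Bound in Theorems~\ref{thm:ahlfors} and~\ref{thm:general}}

\begin{proof}[Proof of Theorem~\ref{thm:ahlfors}(1)]
Take $q=\frac12$ and $i<s<2\beta'<d$. Ahlfors regularity gives $S_j\approx2^{jd/2}$, so for large $l$ Lemma~\ref{lem:rich} applies to every $j$. Choose $j$ with $2^{jd}\approx n$. There are $O(n)$ cubes of positive measure, and each has $\mu(Q^*)\leq C/n$. For small $c'$, those with $\mu(Q)<c'/n$ contribute a negligible fraction of $S_j$. So at least $cn$ rich cubes have measure $\approx1/n$. Now apply Lemma~\ref{lem:occupancy} and the Borel--Cantelli lemma.
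\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(1)]
Let $0<q<q_\alpha$. By Equation~\ref{eq:beta}, we can choose $s>i$ and $\beta'$ with $\max(\alpha,(1-q)s)<\beta'<\beta(q)$. Since $S_j\leq S_{j+1}\leq2^mS_j$, Lemma~\ref{lem:cubes} shows that the sequence $2^{-kl\beta'}S_{kl}$ is unbounded. The indices just before its records give infinitely many $j$ with
\[S_{j+l}\geq2^{l\beta'}S_j\qquad\text{and}\qquad S_j\geq2^{j\beta'}.\]
Apply Lemma~\ref{lem:rich} to such a $j$. Cubes of measure less than $2^{-jm/q}$ contribute $O(1)$ to $S_j$. Sort the others into $O(j)$ classes by the dyadic size of their measure. We find an $n$ and $N\geq cn^q2^{j\beta'}/j$ cubes that satisfy the hypotheses of Lemma~\ref{lem:occupancy}. Note that $n\to\infty$ with $j$, because $N\leq Cn$. As $\beta'>\alpha$, we obtain $E^i_\alpha(\x_n)\geq n^q$ with probability tending to one along this sequence.
\end{proof}

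\begin{proof}[Proof of Corollary~\ref{cor:box}]
Let $d=\dim_{\mathrm{box}}(X)$. Proposition~\ref{prop:extremal} shows that $\dim^i_{\PH}(X)\leq d$.

Let $\mu_j$ be uniform on one point of $X$ from each cube of $\D_j$ that meets $X$, and let $\mu$ be proportional to $\sum_{j\geq1}j^{-2}\mu_j$. Then $S_j\geq cj^{-2}N_j(X)^{1-q}$, so $\beta(q)\geq(1-q)d$. For $\alpha<d$ this gives $q_\alpha>0$ and $D_\alpha\geq d>i$. By Theorem~\ref{thm:general}(1), $E^i_\alpha$ is unbounded on the finite subsets of $X$.
\end{proof}

\appendix
\section{Construction of the Counterexamples}

\begin{proof}[Proof of Counterexample~\ref{ce:small}]
We use a join of two spheres, as in the Lenz-type constructions of point sets with large Betti numbers~\cite{EP}. Let $a=m-2-d$ and $e=d-a$, and let $\mathbb S^a\subset\R^{a+1}$ be the unit sphere. Let $\mu$ be the normalized $d$-dimensional Hausdorff measure on the union of
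\[X_1=\mathbb S^a\times\{0\}\times[0,1]^e\qquad\text{and}\qquad X_2=\{0\}\times\mathbb S^a\times[0,1]^e\]
in $\R^{a+1}\times\R^{a+1}\times\R^e=\R^m$. Let $\delta=n^{-1/d}$. Call a pair of samples $p\in X_1$, $p'\in X_2$ special if their components in $\R^e$ are within $\delta/4$, and each is at distance at least $\delta$ from every other sample.

Let $F$ be the number of special pairs. Then $\E F\geq cn^2\delta^e=cn^{(m-2)/d}$. A packing argument gives $F\leq C\delta^{-d}\delta^{-a}=Cn^{(m-2)/d}$. So $F\geq c'n^{(m-2)/d}$ with probability bounded away from zero.

A special edge enters the \v{C}ech complex at squared radius at most $\frac12+\delta^2/64$. Any triangle containing it has two vertices in the same $X_k$. Give these weight $\frac14$ each, and give the third vertex weight $\frac12$. The resulting variance is at least $\frac12+\delta^2/16$, and it is a lower bound for the squared radius of the triangle. Between these two values no special edge lies in a triangle, so the cycle space of the graph of special edges injects into $H_1$. There are thus at least $F-n$ intervals of length at least $c\delta^2$. Since $m-2>d$, the result follows.
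\end{proof}

\begin{proof}[Proof of Counterexample~\ref{ce:limit}]
Let $0<\epsilon<\min(1/d,1-1/d)$ and $\phi(t)=t^{1/d}e^{\epsilon\sin\ln t}$. The function $\phi$ increases and $\phi(t)/t$ decreases, so $\phi(|x-y|)$ is a metric on $[0,1]$. This space is connected, and Lebesgue measure on it is $d$-Ahlfors regular.

The minimum spanning tree joins consecutive samples. Each of the $n-1$ spacings has density $n(1-t)^{n-1}$, so
\[n^{\alpha/d-1}\E E^0_\alpha(\x_n)=\Psi(\ln n)+o(1),\qquad\Psi(\theta)=\int_0^\infty u^{\alpha/d}e^{\alpha\epsilon\sin(\ln u-\theta)}e^{-u}\,du\,.\]
The function $\Psi$ is continuous and $2\pi$-periodic. Its first Fourier coefficient is a non-zero multiple of $\Gamma(1+\alpha/d\pm\sqrt{-1})$, so it is not constant. Hence the normalized means do not converge. By Jensen's inequality the variables $n^{\alpha/d-1}E^0_\alpha(\x_n)$ are uniformly bounded, so they cannot converge in probability.
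\end{proof}

\begin{thebibliography}{99}
\bibitem{Adams} H. Adams et al., A fractal dimension for measures via persistent homology, in \emph{Topological Data Analysis}, Abel Symposia 15, Springer, 2020.
\bibitem{ACD} C. Arnal, D. Cohen-Steiner, and V. Divol, Wasserstein convergence of \v{C}ech persistence diagrams for samplings of submanifolds, NeurIPS 2024, arXiv:2406.14919.
\bibitem{AAFM} R. Arya, S. Arya, G. D. da Fonseca, and D. M. Mount, Optimal bound on the combinatorial complexity of approximating polytopes, \emph{ACM Trans. Algorithms} 18 (2022).
\bibitem{BL} I. B\'ar\'any and D. G. Larman, Convex bodies, economic cap coverings, random polytopes, \emph{Mathematika} 35 (1988).
\bibitem{BLM} S. Boucheron, G. Lugosi, and P. Massart, \emph{Concentration Inequalities}, Oxford University Press, 2013.
\bibitem{CSWZ} A. Cohen, P. Shmerkin, H. Wang, and D. Zakharov, Spread-out Furstenberg sets II: general configurations and fractal restricted projections, arXiv:2610.13682.
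\bibitem{CEH} D. Cohen-Steiner, H. Edelsbrunner, and J. Harer, Stability of persistence diagrams, \emph{Discrete Comput. Geom.} 37 (2007).
\bibitem{CEHM} D. Cohen-Steiner, H. Edelsbrunner, J. Harer, and Y. Mileyko, Lipschitz functions have $L_p$-stable persistence, \emph{Found. Comput. Math.} 10 (2010).
\bibitem{DP} V. Divol and W. Polonik, On the choice of weight functions for linear representations of persistence diagrams, \emph{J. Appl. Comput. Topol.} 3 (2019).
\bibitem{skin} H. Edelsbrunner, Deformable smooth surface design, \emph{Discrete Comput. Geom.} 21 (1999).
\bibitem{EH} H. Edelsbrunner and J. Harer, \emph{Computational Topology: An Introduction}, AMS, 2010.
\bibitem{EKK} H. Edelsbrunner, M. Kahle, and S. Kanazawa, Maximum persistent Betti numbers of \v{C}ech complexes, preprint, 2024.
\bibitem{EP} H. Edelsbrunner and J. Pach, Maximum Betti numbers of \v{C}ech complexes, SoCG 2024.
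\bibitem{Fur} H. Furstenberg, Ergodic fractal measures and dimension conservation, \emph{Ergodic Theory Dynam. Systems} 28 (2008).
\bibitem{Harangi} V. Harangi, T. Keleti, G. Kiss, P. Maga, A. M\'ath\'e, P. Mattila, and B. Strenner, How large dimension guarantees a given angle?, arXiv:1101.1426.
\bibitem{HP} H. G. E. Hentschel and I. Procaccia, The infinite number of generalized dimensions of fractals and strange attractors, \emph{Physica D} 8 (1983).
\bibitem{Hoch} M. Hochman, On self-similar sets with overlaps and inverse theorems for entropy, \emph{Ann. of Math.} 180 (2014).
\bibitem{HS} M. Hochman and P. Shmerkin, Local entropy averages and projections of fractal measures, \emph{Ann. of Math.} 175 (2012).
\bibitem{KV} V. A. Kaimanovich and A. M. Vershik, Random walks on discrete groups: boundary and entropy, \emph{Ann. Probab.} 11 (1983).
\bibitem{KNZ} M. Kesseb\"ohmer, A. Niemann, and S. Zhu, Quantization dimensions of compactly supported probability measures via R\'enyi dimensions, arXiv:2205.15776.
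\bibitem{KLS} G. Kozma, Z. Lotker, and G. Stupp, The minimal spanning tree and the upper box dimension, \emph{Proc. Amer. Math. Soc.} 134 (2006).
\bibitem{S1} B. Schweinhart, Fractal dimension and the persistent homology of random geometric complexes, \emph{Adv. Math.} 372 (2020), arXiv:1808.02196.
\bibitem{S2} B. Schweinhart, Persistent homology and the upper box dimension, \emph{Discrete Comput. Geom.} 65 (2021), arXiv:1802.00533.
\bibitem{Steele} J. M. Steele, Growth rates of Euclidean minimal spanning trees with power weighted edges, \emph{Ann. Probab.} 16 (1988).
\bibitem{WJM} R. van de Weygaert, B. J. T. Jones, and V. J. Mart\'inez, The minimal spanning tree as an estimator for generalized dimensions, \emph{Phys. Lett. A} 169 (1992).
\bibitem{Wu} M. Wu, Projection theorems with countably many exceptions and applications to the exact overlaps conjecture, arXiv:2503.21923.
\end{thebibliography}

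\end{document}
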